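\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\vr}{\varrho}
\newcommand{\vri}{\varrho_\infty}
\newcommand{\vu}{{\bf u}}
\newcommand{\vv}{{\bf v}}
\newcommand{\vw}{{\bf w}}
\newcommand{\vm}{{\bf m}}
\newcommand{\vU}{{\bf U}}
\newcommand{\vV}{{\bf V}}
\newcommand{\vK}{{\bf K}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\Div}{\operatorname{div}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{\bf Unconditional stability of the exterior outflow steady state
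for compressible viscous fluids with unbounded density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a compressible viscous fluid that leaves the exterior of a ball
through its boundary at a small constant speed. For the isentropic pressure
$a\vr^\gamma$ with $\gamma>9/4$, we prove that every finite energy weak solution
converges to the radially symmetric steady state. The admissible speed does not
depend on the solution. This was previously known for the hard--sphere pressure,
which keeps the density bounded. For both pressure laws, we also prove that
the relative energy of the whole exterior domain tends to zero in time average.
\end{abstract}

{\small
\noindent{\bf 2020 Mathematics Subject Classification:}
(primary) 35 Q 30; (secondary) 35 B 35, 35 B 40, 35 D 30

\tableofcontents}

\section{Introduction}

A steady flow is unconditionally stable if it attracts all motions of the fluid
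with finite energy, whatever their size and symmetry. We study this property for the
\emph{barotropic Navier--Stokes (NS) system}
\begin{align}
\partial_t\vr+\Div(\vr\vu)&=0,\label{ce}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\nabla p(\vr)&=\Div\bS(\nabla\vu),\label{me}
\end{align}
where $\vr$ is the density, $\vu$ the velocity, $p$ the pressure, and
\[
\bS(\nabla\vu)=\mu\Big(\nabla\vu+\nabla^t\vu-\frac23\Div\vu\,\mathbb I\Big)
+\lambda\Div\vu\,\mathbb I,\qquad\mu>0,\ \lambda\ge0 .
\]
The fluid occupies the exterior of a ball, whose radius is scaled to one. The
\emph{outflow problem} is
\begin{equation}\label{bc}
\Omega=\{x\in\mathbb R^3:|x|>1\},\qquad \vu|_{|x|=1}=-u_Bx,\qquad
(\vr,\vu)\to(\vri,0)\ \text{ as }|x|\to\infty,
\end{equation}
with constants $u_B>0$ and $\vri>0$.

For small $u_B$, Hashimoto and Matsumura \cite{HM} constructed a radially symmetric
steady state $(\vr_s,\vu_s)$. Its stability under radially symmetric perturbations
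was proved by Hashimoto, Nishibata, and Sugizaki \cite{HNS} for small data, and by
Huang and Nishibata \cite{HN} for large data. The work closest to ours is that of
Feireisl, Gwiazda, and \'Swierczewska-Gwiazda \cite[Theorem 2.1]{FGS}. They removed
the symmetry and proved that all weak solutions converge, locally in space, if
the pressure is of hard--sphere type. For large data in bounded domains, we refer to
B\v rezina, Feireisl, and Novotn\'y \cite{BFN}, Song and Xiong \cite{SX}, and the
strip and annulus problems in \cite{FGS}.

Our aim is to treat the isentropic pressure and to obtain convergence in all of
$\Omega$. The difficulty is that $\nabla\vu_s$ is negative in the directions
tangent to spheres. The relative energy inequality therefore contains a source of
size
\begin{equation}\label{cubic}
u_B\int_\Omega\vr|\vu-\vu_s|^2|x|^{-3}.
\end{equation}
If the density is bounded, Hardy's inequality absorbs \eqref{cubic} into the
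dissipation. Otherwise the term is cubic, and this argument requires $u_B$ to be
small in terms of the initial energy.

We first derive a Morrey bound on the density that uses only the field equations.
It shows that \eqref{cubic} is harmless near the times at which the maximal function of
the dissipation is bounded. The remaining times form a set whose measure is
controlled by the total dissipation. On this set we switch the test velocity off,
except in the far field and in a boundary layer whose thickness depends on time.
The cost of doing so is a small fraction of the dissipation.

Several of the tools are classical. The multipliers are of Morawetz type
\cite{Mo}. Related multipliers, with a reflection at the boundary, give Morrey
estimates for steady flows; see Frehse, Steinhauer, and Weigant \cite{FSW} and
Jiang and Zhou \cite{JZ}. The boundary layer adapts Hopf's extension \cite{Ho}.
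The use of the maximal function follows Acerbi and Fusco \cite{AF}, the pressure
estimates follow Lions \cite{Li} and \cite{FNP}, and the treatment of low frequencies is
in the spirit of Schonbek \cite{Sc}.

Section \ref{m} describes the weak solutions and the steady state, and states the results.
Section \ref{r} contains the relative energy inequality, and Section \ref{d} the
Morrey bound. The uniform energy estimate is proved in Section \ref{u}, and
convergence in Section \ref{c}.

\section{Problem formulation, weak solutions, and main results}\label{m}

We write $r=|x|$, $d=r-1$, $\ep=u_B$, and $v_r=\vv\cdot x/r$. The notation $A\ls B$
means $A\le CB$, and $A\approx B$ means $A\ls B\ls A$. Until Section \ref{c}, the
constants $c,C>0$ depend only on $p,\mu,\lambda,\vri$. The space $D^{1,2}_0$ is the
closure of $C_c^\infty(\Omega)$ in the norm $\|\nabla v\|_2$. On this space we use the Sobolev
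and Hardy inequalities $\|v\|_6+\|v/d\|_2\ls\|\nabla v\|_2$.

\subsection{Weak formulation}

We work with the finite energy weak solutions of \cite[Section 2.1]{FGS}; see
\cite{FN} for the general theory. Only the following properties are needed.
\begin{itemize}
\item We have $0\le\vr\in C([0,\infty);L^1_{\rm loc}(\Omega))$ and
$\vu-\vu_s\in L^2(0,T;D^{1,2}_0)$ for all $T$. The momentum is weakly continuous in time, and
$p(\vr)$ is integrable on bounded sets.
\item Equations \eqref{ce}, \eqref{me}, and
\begin{equation}\label{ren}
\partial_tb(\vr)+\Div(b(\vr)\vu)=(b(\vr)-\vr b'(\vr))\Div\vu,\qquad b'\in C_c[0,\infty),
\end{equation}
hold in $\mathcal D'((0,\infty)\times\Omega)$.
\item The energy \eqref{E} is finite at $t=0$ and essentially bounded on bounded
time intervals. The energy inequality holds from the time $0$; we use it in the
form \eqref{rei}.
\end{itemize}
No local or differential energy inequality is assumed.

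\subsection{Pressure--density equation of state}

We consider two pressure laws.
\begin{itemize}
\item {\bf Isentropic.} $p(\vr)=a\vr^\gamma$, with $a>0$ and $\gamma>3/2$.
\item {\bf Hard--sphere.} $p\in C[0,\bar\vr)\cap C^2(0,\bar\vr)$, where
$\vri<\bar\vr<\infty$, with $p(0)=0$, $p'>0$, $p''>0$, and $p(\bar\vr-)=\infty$. Weak
solutions then satisfy $\vr<\bar\vr$. In this case we set $\gamma=\infty$.
\end{itemize}
The pressure potential $P$ solves $\vr P'-P=p$. For $f=p$ or $f=P$ we write
\[
f(\vr|R)=f(\vr)-f'(R)(\vr-R)-f(R).
\]

\subsection{Steady solutions}

We use \cite[Lemma 1.1]{HNS} in the form given for both pressure laws in
\cite[Section 2.3.1]{FGS}. For small $\ep$, problem \eqref{ce}--\eqref{bc} has a classical steady
solution $\vr_s=\tilde\vr(r)$, $\vu_s=\tilde u(r)x/r$, with
\begin{equation}\label{s1}
\vri-\tilde\vr\approx\ep^2r^{-4},\qquad\tilde\vr'\approx\ep^2r^{-5},\qquad
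-\tilde u\approx\ep r^{-2},\qquad\tilde u'\approx\ep r^{-3}.
\end{equation}
Consequently,
\begin{equation}\label{s2}
\Div\vu_s=-\tilde u\tilde\vr'/\tilde\vr\approx\ep^3r^{-7},\qquad
|\vu_s\cdot\nabla\vu_s|+|\nabla P'(\vr_s)|\ls\ep^2r^{-5}.
\end{equation}
We take $\ep\le1$ so small that $\vr_s\ge\frac34\vri$. The distance of a solution
from the steady state is measured by
\begin{equation}\label{E}
\cE(t)=\int_\Omega\Big(\frac12\vr|\vu-\vu_s|^2+P(\vr|\vr_s)\Big),\qquad
D(t)=\int_\Omega|\nabla(\vu-\vu_s)|^2 .
\end{equation}

\subsection{Main results}

\begin{Theorem}[{\bf Unconditional stability}]\label{T1}
Let the pressure be isentropic with $\gamma>9/4$, or of hard--sphere type. There are
$\delta,C>0$, depending only on $p,\mu,\lambda,\vri$, with the following property.
If $0<u_B<\delta$, then every weak solution of \eqref{ce}--\eqref{bc} satisfies
\begin{equation}\label{t1}
\esssup_{t>0}\cE(t)+\int_0^\infty D\le C\,\cE(0)
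\end{equation}
and, as $t\to\infty$,
\begin{gather}
\int_t^{t+1}\cE\to0,\label{t2}\\
\vr(t)\to\vr_s\ \text{in }L^q_{\rm loc}(\Omega),\ 1\le q<\gamma,\qquad
(\vr\vu)(t)\to\vr_s\vu_s\ \text{weakly in }(L^2+L^{\frac{2\gamma}{\gamma+1}})(\Omega).\label{t3}
\end{gather}
If the energy inequality also holds from almost every positive time, then
$\cE(t)\to0$ as $t\to\infty$ outside a set of measure zero.
\end{Theorem}

For the hard--sphere pressure, the last space in \eqref{t3} is $L^2$, and \eqref{t3}
is \cite[Theorem 2.1]{FGS}. The new assertions are the whole isentropic case and,
for both laws, the decay \eqref{t2} of the energy in the unbounded domain.

For the remaining exponents we obtain a conditional result.

\begin{Theorem}[{\bf Smaller adiabatic exponents}]\label{T2}
Let the pressure be isentropic with $3/2<\gamma\le9/4$. There is $\delta>0$ such
that the conclusions of Theorem \ref{T1} hold whenever $0<u_B<\delta$ and
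$u_B^\gamma\,\cE(0)<\delta$.
\end{Theorem}

We have not been able to remove the condition on $\cE(0)$ in this range, which
includes $\gamma=5/3$. The value $9/4$ comes from Lemma \ref{Lmor}, and we do not claim
that it is sharp.

\section{Relative energy and relative energy inequality}\label{r}

\subsection{Relative energy}

Set $E(\vr,\vu|R,\vU)=\frac12\vr|\vu-\vU|^2+P(\vr|R)$, $\vw=\vu-\vu_s$, and
$\sigma=\vr-\vr_s$. For $\frac34\vri\le R\le\vri$, strict convexity gives
\begin{equation}\label{cvx}
(\vr-R)^2\ls(1+\vr)P(\vr|R),\qquad P(\vr|R)\ls p(\vr|R).
\end{equation}
In the isentropic case we also have $\vr^\gamma1_{\vr>2\vri}\ls P(\vr|R)$. By Fatou's lemma,
bounds on the density that follow from the energy hold at every time.

\subsection{Relative energy inequality}

Let $(R,\vU)$ be a smooth pair with $\frac34\vri\le R\le\vri$. Suppose that
$\vU=\vu_s$ on $\partial\Omega$ and that $(R,\vU)=(\vr_s,\vu_s)$ for large $r$. Put
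$\vv=\vu-\vU$. Every weak solution satisfies, for almost all $\tau>0$,
\begin{equation}\label{rei}
\Big[\int_\Omega E(\vr,\vu|R,\vU)\Big]_{t=0}^{t=\tau}+\mu\int_0^\tau\|\nabla\vv\|_2^2
\le\int_0^\tau\cR(R,\vU),
\end{equation}
where
\begin{equation}\label{rem}
\begin{split}
\cR(R,\vU)=\int_\Omega\Big[&-\vr\,\vv\cdot\nabla\vU\cdot\vv-p(\vr|R)\Div\vU
-\vr\,\vv\cdot\big(\partial_t\vU+\vU\cdot\nabla\vU+\nabla P'(R)\big)\\
&+P''(R)(R-\vr)\big(\partial_tR+\Div(R\vU)\big)-\bS(\nabla\vU):\nabla\vv\Big].
\end{split}
\end{equation}
This is the inequality of \cite[Section 3.2]{FGS} and \cite[Chapter 3]{FN}. We have
expanded its remainder, used Korn's inequality, and dropped the nonnegative
boundary term. By mollification in time, it also holds for pairs that are Lipschitz
in $t$ and of class $C^2$ in $x$.

For the steady state, the stationary equations give
\[
\cR(\vr_s,\vu_s)=-\int_\Omega\Big[\vr\,\vw\cdot\nabla\vu_s\cdot\vw+p(\vr|\vr_s)\Div\vu_s
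+\sigma\vw\cdot\big(\vu_s\cdot\nabla\vu_s+\nabla P'(\vr_s)\big)\Big].
\]
By \eqref{s2} and \eqref{cvx}, the last integrand is at most
$C\ep^2r^{-5}\big((1+\vr)p(\vr|\vr_s)\big)^{1/2}|\vw|$ in absolute value. Young's inequality yields
\begin{equation}\label{key}
\cR(\vr_s,\vu_s)\le C\ep\int_\Omega(1+\vr)|\vw|^2r^{-3}-c\,\ep^3\int_\Omega p(\vr|\vr_s)r^{-7}.
\end{equation}
The hard--sphere case of the next proposition is the energy estimate of \cite{FGS}.

\begin{Proposition}\label{Pc}
Let $\ep$ be small. In the isentropic case, let $\ep^\gamma\cE(0)$ be small as well. Then \eqref{t1}
holds, and
\begin{equation}\label{pw}
\int_0^\infty\!\!\int_\Omega p(\vr|\vr_s)r^{-7}<\infty .
\end{equation}
\end{Proposition}

\begin{proof}
In the hard--sphere case, the first integral in \eqref{key} is $\ls D$, and the claim
follows from \eqref{rei}. In the isentropic case, split $\vr$ at $2\vri$. The inequalities of Hardy,
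H\"older, and Sobolev bound this integral by $C(1+\cE^{1/\gamma})D$. Hence
\[
\cE(\tau)+\frac\mu2\int_0^\tau D+c\,\ep^3\int_0^\tau\!\!\int_\Omega p(\vr|\vr_s)r^{-7}
\le y(\tau):=\cE(0)+\int_0^\tau\Big(C\ep(1+\cE^{1/\gamma})-\frac\mu2\Big)D .
\]
The function $y$ is absolutely continuous, and $\cE\le y$. Thus $y'\le0$ almost everywhere on the set where
$\ep^\gamma y$ is below a fixed small constant. It follows that $y\le\cE(0)$.
\end{proof}

\section{Concentration of the density}\label{d}

In Sections \ref{d} and \ref{u}, the pressure is isentropic and $\gamma>9/4$. Let
\[
\Sigma=\vr u_r^2+p(\vr)
\]
be the radial momentum flux. For each $\theta>0$ we have
$\vr+\vr|u_r|\le\theta\Sigma+C(\theta)$. Let $f(t,r)$ be Lipschitz with compact support in
$(0,\infty)\times[1,\infty)$, and let $f$ vanish on the boundary. Testing \eqref{me} with $fx/r$ gives
\begin{equation}\label{rad}
\iint\Big[\Sigma\,\partial_rf+\big(\vr|\vu|^2-\vr u_r^2+2p\big)\frac fr+\vr u_r\,\partial_tf\Big]
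=\iint\bS(\nabla\vu):\nabla\Big(f\frac xr\Big).
\end{equation}
We shall also use \emph{scaling by} $s\ge1$. The pair $(\vr,\vu)(t_0+st,sx)$ solves the
NS system outside the ball of radius $1/s$, with the viscosities divided by $s$. In
particular, $|\bS|\ls|\nabla\vu|$ uniformly in $s$.

Fix
\[
\vartheta=\min\Big\{\frac12,\frac{4\gamma-9}8\Big\},\qquad
\kappa=\frac{4\gamma-9-4\vartheta}{2\gamma+2}\in(0,2).
\]

\begin{Lemma}[{\bf Morrey bound}]\label{Lmor}
Let $r_0=|x_0|>1$, $0<h\le\min\{r_0/2,t_0\}$, and $A\ge1$. Suppose that
\begin{equation}\label{hyp}
\int_{t_0-h}^{t_0+h}\int_{\Omega\cap\{|r-r_0|<h\}}
\Big(r_0^{-2}|\nabla\vu|^2+r_0^{-3}h^{-1}\Sigma\Big)\le A .
\end{equation}
Then
\[
\int_{B(x_0,\ell)}\vr(t_0)\ls A^{2/3}r_0^{2-\kappa}\ell^{1+\kappa}
\qquad\text{for }0<\ell\le\tfrac18\min\{h,r_0-1\}.
\]
\end{Lemma}

\begin{proof}
After scaling by $r_0$, we have $t_0=0$, $r_0=1$, and $8\ell\le h\le1/2$. The obstacle
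has radius $r_*\le1-8\ell$. With $Q_s=\{|t|<s,\ |r-1|<s,\ r>r_*\}$, the hypothesis reads
$\iint_{Q_h}(|\nabla\vu|^2+h^{-1}\Sigma)\le A$.

\emph{Step 1: spherical shells.} Put
\begin{gather*}
F(t,z)=z(\ell^2+t^2+z^2)^{\frac{\vartheta-1}2},\qquad
f_0=F(t,r-1)+F(t,r+1-2r_*),\\
\Delta=(\ell^2+t^2+(r-1)^2)^{1/2}.
\end{gather*}
Then $f_0=0$ for $r=r_*$. Since $r+1-2r_*\ge|r-1|$, we have on $Q_h$
\[
0\le f_0\ls1,\qquad
\vartheta\Delta^{\vartheta-1}\le\partial_rf_0\le2\Delta^{\vartheta-1},\qquad
|\partial_tf_0|\le2\Delta^{\vartheta-1}.
\]
Integrating $\partial_rf_0$ over $(r-\ell,r)$ gives $f_0\ge c\ell^\vartheta$ on $Q_{4\ell}$.

Use \eqref{rad} with $f=\zeta f_0$. Here $0\le\zeta(t,r)\le1$ equals one on $Q_{h/2}$, vanishes
outside $Q_h$, and has derivatives of size $h^{-1}$. The function
$\Delta^{\vartheta-1}+h^{-1}$ is bounded in $L^2(Q_h)$, so the viscous term is
$\ls A^{1/2}$. The terms with a derivative on $\zeta$ are
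$\ls h^{-1}\iint_{Q_h}(\Sigma+1)\ls A$. Finally,
\[
\zeta\vr|u_r||\partial_tf_0|\le\tfrac12\zeta\Sigma\,\partial_rf_0+C\Delta^{\vartheta-1}.
\]
Therefore
$\iint\zeta\big(\Delta^{\vartheta-1}\Sigma+f_0\,\vr(|\vu|^2-u_r^2)\big)\ls A$, and
\begin{equation}\label{sh}
\iint_{Q_{4\ell}}(\Sigma+\vr)\ls A\ell^{1-\vartheta},\qquad
\iint_{Q_{4\ell}}\vr|\vu|^2\ls A\ell^{-\vartheta}.
\end{equation}

\emph{Step 2: balls.} The function $\phi=(\ell^2+|x-x_0|^2)^{1/2}$ is convex. It satisfies
$|\nabla\phi|\le1$ and $|\nabla^2\phi|\ls\ell^{-1}$ everywhere, and $\nabla^2\phi\ge c\ell^{-1}\mathbb I$ on
$B=B(x_0,2\ell)$. Test \eqref{me} with $\zeta_\ell(t,r)\nabla\phi$, where $\zeta_\ell$ is
a cutoff between $Q_{2\ell}$ and $Q_{4\ell}$. As $\nabla\zeta_\ell$ is radial, we obtain
\begin{equation}\label{ba}
\int_{-2\ell}^{2\ell}\int_B\vr|\vu|^2
\ls\iint_{Q_{4\ell}}\big(\vr|u_r||\vu|+\vr|\vu|+p+|\nabla\vu|\big)\ls A\ell^{\frac12-\vartheta}.
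\end{equation}
The last step uses \eqref{sh}, the Cauchy--Schwarz inequality, and
$|Q_{4\ell}|\ls\ell^2$.

\emph{Step 3: mass.} Let $M(t)=\int\vr\varphi^2$, where $\varphi$ is a cutoff between
$B(x_0,\ell)$ and $B$. Equation \eqref{ce} and H\"older's inequality give
\[
|M'|\ls\ell^{-1}M^{1/2}\Big(\int_B\vr|\vu|^2\Big)^{1/2},\qquad
M^\gamma\ls\ell^{3\gamma-3}\int_Bp .
\]
By \eqref{sh} and \eqref{ba},
\[
\int_{-2\ell}^{2\ell}\Big|\big(M^{\frac{\gamma+1}2}\big)'\Big|
\ls\ell^{\frac{3\gamma-5}2}\big(A\ell^{1-\vartheta}\big)^{1/2}\big(A\ell^{\frac12-\vartheta}\big)^{1/2}
=A\ell^{\frac{6\gamma-7}4-\vartheta}.
\]
By \eqref{sh}, we have $M^\gamma\ls A\ell^{3\gamma-3-\vartheta}$ at some time in
$(-2\ell,2\ell)$. At that time $M^{(\gamma+1)/2}$ is also
$\ls A\ell^{(6\gamma-7)/4-\vartheta}$. Hence
$M(0)\ls A^{2/(\gamma+1)}\ell^{1+\kappa}\le A^{2/3}\ell^{1+\kappa}$. Undoing the scaling
proves the lemma.
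\end{proof}

Next we record a trace inequality of a standard kind. Set
\[
I_sF(x)=\int_{|y|<s}|F(x+y)|\,|y|^{-2}\log\frac{2s}{|y|}\,dy .
\]

\begin{Lemma}\label{Ltr}
Let $\rho\ge0$ satisfy $\int_{B(y,\ell)}\rho\le\Lambda\ell^{1+\kappa}$ for all balls in
$\mathbb R^3$. Then $\int\rho\,|I_sF|^2\ls\Lambda s^\kappa\|F\|_2^2$.
\end{Lemma}

\begin{proof}
Put $J_\ell(x)=\ell^{-2}\int_{B(x,\ell)}|F|$. The Cauchy--Schwarz inequality and Fubini's theorem give
$\int\rho J_\ell^2\ls\Lambda\ell^\kappa\|F\|_2^2$. Since
$I_sF\ls\sum_{j\ge0}(1+j)J_{2^{-j}s}$, it remains to sum the norms.
\end{proof}

\begin{Corollary}\label{Cf}
Assume the hypotheses of Lemma \ref{Lmor}. Let $B=B(x_0,s)$ with
$s\le\frac1{32}\min\{h,r_0-1\}$. Then $\vr(t_0)1_B$ satisfies the hypothesis of Lemma
\ref{Ltr} with $\Lambda=CA^{2/3}r_0^{2-\kappa}$, and
\begin{equation}\label{form}
\int_B\vr(t_0)|v|^2\ls A^{2/3}r_0^{2-\kappa}s^\kappa\int_B\big(|\nabla v|^2+s^{-2}|v|^2\big),
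\qquad v\in H^1(B).
\end{equation}
\end{Corollary}

\begin{proof}
For balls of radius at most $s$ that meet $B$, apply Lemma \ref{Lmor} at their
centres, with $h/2$ in place of $h$. For larger balls, use the bound for $B$ itself.
If $v_B$ is the mean of $v$, then $|v-v_B|\ls I_{2s}(|\nabla v|1_B)$ on $B$. This
gives \eqref{form}.
\end{proof}

\section{Uniform bounds via relative energy}\label{u}

\begin{Proposition}\label{Pu}
Let $\gamma>9/4$ and let $\ep$ be small. Then every weak solution satisfies \eqref{t1}
and \eqref{pw}.
\end{Proposition}

The proof occupies this section. Fix $T>0$ and let $\cE_T=\esssup_{(0,T)}\cE$. No
constant below depends on $T$ or on the solution.

\subsection{Regular times}

Let $s_0\ge128$ be a power of $8$, to be fixed in Lemma \ref{Lreg}. Let $L_*$ be the
least power of $8$ with $L_*\ge\max\{s_0,(1+\cE_T)^{1/3}\}$. The energy alone gives
\begin{equation}\label{top}
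\int_{\Omega\cap\{r<s\}}(\vr+\Sigma)\ls s^3\qquad\text{for }s\ge L_*/16\text{ and a.a. }t\in(0,T).
\end{equation}
Define the closed set of \emph{regular times}
\[
G=\Big\{t_0\in[L_*,T-L_*]:\ \int_{t_0-s}^{t_0+s}D\le s\ \text{ for all }0<s\le L_*\Big\},
\]
and let $G^c=[0,T]\setminus G$. The weak type estimate for the maximal function gives
\begin{equation}\label{Gc}
|G^c|\ls L_*+\int_0^TD\ls1+\cE_T+\int_0^TD .
\end{equation}

\begin{Lemma}\label{Lreg}
If $t_0\in G$ and $1\le s\le L_*$, then
\[
X(s):=s^{-4}\int_{t_0-s}^{t_0+s}\int_{\Omega\cap\{r<s\}}\Sigma\ls1 .
\]
\end{Lemma}

\begin{proof}
Fix $0\le\omega\in C_c^\infty(\{1/8<r<1/4\})$ with $\int\omega=1$. Put
$\omega_s=s^{-3}\omega(\cdot/s)$ and $M(s)=\int\vr(t_0)\omega_s$. Let $\alpha=1/(4\gamma)$.
We claim that if $128\le s\le L_*/8$ and $X(8s)\le N$, where $N\ge1$, then
\begin{equation}\label{ind}
|M(s)-M(8s)|\le C_Ns^{-\alpha},\qquad X(s)\le C_0\big(1+p(M(s))\big)+C_Ns^{-\alpha},
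\end{equation}
with $C_0$ independent of $N$.

The claim implies the lemma. By \eqref{top}, $X(L_*)$ and $M(L_*)$ are at most a constant
$C_1$ independent of $s_0$. Take $N=C_1+1+C_0(1+p(C_1+1))$. Then choose $s_0$ so that
$C_N\sum_{8^j\ge s_0}8^{-j\alpha}\le1$. Descending induction gives $M(8^j)\le C_1+1$ and
$X(8^j)\le N$ for $s_0\le8^j\le L_*$. The other values of $s$ follow because $s^4X(s)$ is
nondecreasing.

To prove the claim, scale by $s$. Put $\cA=\{1/32<r<4\}$ and
$n(t)=\|\vu(t)\|_{H^1(\{1/64<r<5\})}$. Since $t_0\in G$, Hardy's inequality gives
\begin{equation}\label{small}
\int_{-4}^4\big(n^2+\|\nabla\vu\|_2^2\big)\ls s^{-1}.
\end{equation}
For $|t|\le4$ and $x_0\in\cA$, the hypothesis \eqref{hyp} holds in the original variables
with $h=r_0/2$ and $A=CN$. Cover $\cA$ by a fixed number of balls from Corollary \ref{Cf}.
We find that $\vr(t)1_\cA$ satisfies the hypothesis of Lemma \ref{Ltr} with $\Lambda=C_N$, and
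\begin{equation}\label{kin}
\int_\cA\vr\le C_N,\qquad\int_\cA\vr|\vu|^2\le C_Nn^2\qquad(|t|\le4).
\end{equation}

\emph{Step 1: a test field.} Take $0\le\chi\le1$ in $C_c^\infty(\{1/16<r<3\})$, with
$\chi=1$ for $1/8\le r\le2$. By \eqref{kin}, $\int\chi\vr/\int\chi\le k$ for some $k=k(N)$.
Let $b$ be smooth, concave, and nondecreasing, with $b(z)=z$ for $z\le k+1$ and $b$ constant
for large $z$. Set
\[
\beta(t)=\frac{\int\chi b(\vr)}{\int\chi}\in[0,k],\qquad g=\chi\,(b(\vr)-\beta).
\]
Then $\int g=0$ and $|g|\le C_N$. By \eqref{ren}, $|\beta'|\le C_Nn$ and
\[
\partial_tg+\Div(g\vu)=F,\qquad\|F\|_2\le C_Nn .
\]

Let $\theta$ be a smooth radial cutoff, equal to one near $0$ and supported in
$\{r<1/64\}$. Define
\begin{equation}\label{K}
\vK(x)=\frac{\theta(x)\,x}{4\pi r^3},\qquad\text{so that}\qquad\Div\vK=\delta_0-\eta,
\end{equation}
where $\eta\in C_c^\infty$ is radial and $\int\eta=1$. Let $\mathcal B$ be the Bogovskii operator
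on $\cA$. It is a right inverse of the divergence, bounded from the functions of zero mean in
$W_0^{1,4}(\cA)$ to $W_0^{2,4}(\cA)$; see \cite[Section III.3]{Ga}. The field
\[
\vV=\vK*g+\mathcal B[\eta*g]
\]
is supported in $\overline\cA$ and satisfies $\Div\vV=g$ and
$\|\vV\|_\infty+\|\nabla\vV\|_2\le C_N$.

The second summand of $\vV$ has gradient bounded by $C_N$ and time derivative bounded by $C_Nn$.
For the first summand,
\[
(\partial_t+\vu\cdot\nabla)(\vK*g)(x)=\vK*F(x)+\int(\vu(x)-\vu(y))\cdot\nabla\vK(x-y)\,g(y)\,dy .
\]
Write $\vu(x)-\vu(y)$ as the integral of $\nabla\vu$ along a segment and use
$|\nabla\vK|\ls r^{-3}$. This bounds the right side by $C_NI_{1/64}(|F|+|\nabla\vu|1_\cA)$.
Lemma \ref{Ltr} and \eqref{kin} now give
\begin{equation}\label{DV}
\int\vr\,|(\partial_t+\vu\cdot\nabla)\vV|^2\le C_Nn^2 .
\end{equation}

\emph{Step 2: the pressure.} Test \eqref{me} with $\psi(t)\vV$, where
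$0\le\psi\in C_c^\infty(-4,4)$ equals one on $[-2,2]$. This is justified by mollification:
$\vr\in L^\infty_tL^\gamma_{\rm loc}$, $\partial_t\vV\in L^2_tL^6_x$, $\Div\vV$ is bounded, and
$\nabla\vV\in L^\infty_tL^q_x$ for every $q<\infty$. By \eqref{small}, \eqref{kin}, and \eqref{DV},
\[
\iint\psi\chi\,(p(\vr)-p(\beta))(b(\vr)-\beta)=\iint\psi\,p(\vr)g\le C_Ns^{-1/2}.
\]
The integrand on the left is at least $\psi\chi|p(\vr)-p(\beta)|\min\{1,|\vr-\beta|\}$.
Treat the sets $|\vr-\beta|\le s^{-1/4}$ and $|\vr-\beta|>s^{-1/4}$ separately, and then use
$a|\vr-\beta|^\gamma\le|p(\vr)-p(\beta)|$. We get
\begin{equation}\label{osc}
\int_{-2}^2\int\chi|p(\vr)-p(\beta)|\le C_Ns^{-1/4},\qquad
\int_{-2}^2\int\chi|\vr-\beta|\le C_Ns^{-\alpha}.
\end{equation}

In the scaled variables, $M(s)=\int\vr(0)\omega$ and $M(8s)=\int\vr(0)\omega_8$. By \eqref{ce},
\eqref{small}, and \eqref{kin}, both $\int\vr\omega$ and $\int\vr\omega_8$ vary by at most
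$C_Ns^{-1/2}$ on $[-2,2]$. Since $\chi=1$ on the supports of $\omega$ and $\omega_8$,
\[
\int_{-2}^2\big(|\beta-M(s)|+|\beta-M(8s)|\big)\le C_Ns^{-\alpha}.
\]
This proves the first part of \eqref{ind}. Together with \eqref{small}, \eqref{kin}, and
\eqref{osc}, it also gives
\begin{equation}\label{ann}
\int_{-2}^2\int_{1<r<2}\Sigma\le Cp(M(s))+C_Ns^{-\alpha}.
\end{equation}

\emph{Step 3: from the annulus to the ball.} Use \eqref{rad} with
$f=\psi_1(t)^4\zeta(r)(r-1/s)$. Here $\psi_1$ and $\zeta$ are cutoffs between $[-1,1]$ and $(-2,2)$.
The viscous term is bounded by \eqref{small}. Since $\gamma\ge2$, Young's inequality gives
$\vr|u_r||\partial_tf|\le\frac12\psi_1^4\zeta\Sigma+C$. Hence
\[
X(s)\le\iint\psi_1^4\zeta\,\Sigma\ls1+\int_{-2}^2\int_{1<r<2}\Sigma ,
\]
and \eqref{ann} completes the proof of \eqref{ind}.
\end{proof}

Define the $1$-Lipschitz function
\[
L(t)=\min\{L_*,\operatorname{dist}(t,G)\},
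\]
with $L=L_*$ if $G$ is empty. Where $L(t)>1/2$, put
$\Pi(t)=L(t)^{-3}\int_{\Omega\cap\{r<4L(t)\}}p(\vr)$.

\begin{Lemma}\label{Lout}
For $t\in[0,T]$ and $v\in D^{1,2}_0$,
\begin{equation}\label{out}
\int_{\Omega\cap\{r\ge L(t)/4\}}\vr(t)|v|^2r^{-2}\ls\|\nabla v\|_2^2 .
\end{equation}
Moreover, $\int_{\{L>1/2\}}\Pi\,dt\ls|G^c|$.
\end{Lemma}

\begin{proof}
We have $\|\vr1_{\vr>2\vri}\|_{3/2}\ls\cE_T^{2/3}\le L_*^2$. The region $r\ge L_*/16$ is therefore
covered by the inequalities of Hardy and Sobolev. Now let $r_0=|x_0|>1$ and
$L(t)/4\le r_0\le L_*/16$. There is $t_0\in G$ with $|t-t_0|=L(t)$. Lemma \ref{Lreg} with
$s=5r_0$ gives \eqref{hyp} at $(t,x_0)$, with $h=r_0/2$ and $A\ls1$. On the ball
$B=B(x_0,(r_0-1)/64)$, inequality \eqref{form} becomes
\[
\int_B\vr|v|^2r^{-2}\ls\int_B\big(|\nabla v|^2+d^{-2}|v|^2\big).
\]
Sum over a Besicovitch cover and apply Hardy's inequality. This proves \eqref{out}.

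If $L(t)\ge L_*/8$, then $\Pi(t)\ls1$ by \eqref{top}. Any other time with $L(t)>1/2$ lies
in a component $J$ of $G^c$, at distance $L(t)$ from an endpoint $t_0\in G$ of $J$. For each
such endpoint, the times with $2^j<L(t)\le2^{j+1}$ contribute at most
$C2^jX(2^{j+3})\ls2^j$. Here $j\ge-1$ and $2^j<|J|$, so the sum over $j$ is $\ls|J|$.
\end{proof}

\subsection{Boundary layer}

Put $h_*=(1+\cE_T)^{-1}$. For $h_*\le h'\le1$ and $h'\le t'\le T-h'$, let
\[
H(t',h')=\int_{t'-h'}^{t'+h'}\Big(D(t)+(h')^{-6}\int_\Omega(h'-|t-t'|-d)_+^5\,\Sigma\Big)dt .
\]
Let $\mathcal H$ be the compact set of those pairs $(t',h')$ for which $L(t')\ge4$ and
$H(t',h')\ge\log(e/h')$. The thickness of the layer is
\begin{equation}\label{h}
h(t)=\min\Big\{1,\ \max\{h_*,\min\{t,T-t\}\},\ \inf_{(t',h')\in\mathcal H}(h'+|t-t'|)\Big\}.
\end{equation}
This function is $1$-Lipschitz and satisfies $h_*\le h\le1$. It equals one wherever $L\le3$. Define
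\[
\Phi=\Big(1-\frac d{h(t)}\Big)_+^6,\qquad
\Gamma=-\partial_r\Phi=\frac{6(h(t)-d)_+^5}{h(t)^6},\qquad
\mathcal G=\int_{\{L>3\}}\int_\Omega\Gamma\,\Sigma .
\]
Then $\Phi\le\Gamma$, $|\partial_t\Phi|\le\Gamma$, $\int_\Omega\Gamma\ls1$, and
$\int_\Omega\Gamma^2\ls1/h$.

\begin{Lemma}\label{Llay}
For $t\in[0,T]$ and $v\in D^{1,2}_0$,
\begin{equation}\label{lay}
\int_\Omega\Phi\,\vr(t)|v|^2\ls\|\nabla v\|_2^2 .
\end{equation}
Moreover,
\begin{equation}\label{cost}
\int_{\{L>1/2\}}\frac{dt}{h(t)}\ls1+\cE_T+\int_0^TD+\mathcal G .
\end{equation}
\end{Lemma}

\begin{proof}
If $L(t)\le4$, then \eqref{lay} follows from \eqref{out}. If $h=h(t)=h_*$, we use
$\|v\|_{L^2(d<h)}\le h\|v/d\|_2$ and interpolation:
\[
\int_{d<h}\vr|v|^2\le\|\vr\|_{L^2(d<1)}\|v\|_{L^2(d<h)}^{1/2}\|v\|_6^{3/2}
\ls(1+\cE_T)^{1/2}h_*^{1/2}\|\nabla v\|_2^2=\|\nabla v\|_2^2 .
\]

In the remaining case, $h\le\min\{t,T-t\}$, and no pair $(t,h')$ with $h_*\le h'<h$ belongs to
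$\mathcal H$. By continuity, $H(t,h)\le\log(e/h)$. Take $x_0$ with $0<d_0=|x_0|-1<h$, and put
$z=h-d_0$. If $|t'-t|<z/4$ and $|d-d_0|<z/4$, then $h-|t'-t|-d\ge z/2$. Thus \eqref{hyp} holds at
$(t,x_0)$, with $z/4$ in place of $h$ and with
\[
A=C(h/z)^6\log(e/h).
\]
On $B=B(x_0,s)$, where $s=\frac1{32}\min\{z/4,d_0\}$, we have $\Phi\ls(z/h)^6$. Since
$h^\kappa\log(e/h)\ls1$, inequality \eqref{form} gives
\[
\int_B\Phi\vr|v|^2\ls\Big(\frac zh\Big)^2\int_B\big(|\nabla v|^2+s^{-2}|v|^2\big)
\ls\int_B\big(|\nabla v|^2+d^{-2}|v|^2\big).
\]
A Besicovitch cover and Hardy's inequality yield \eqref{lay}.

We turn to \eqref{cost}. The times at which $h(t)$ equals the first or second entry in \eqref{h}
contribute at most $|G^c|+2\log(e/h_*)$. This is admissible by \eqref{Gc}. At any other time,
$h(t)=h'+|t-t'|$ for some $(t',h')\in\mathcal H$. The Lipschitz property forces $h(t')=h'$.
Call a pair in $\mathcal H$ with $h(t')=h'$ a \emph{contact pair}.

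Choose contact pairs $(t_i,h_i)$ one after another. Each time take the smallest $h_i$ for which
$J_i=(t_i-h_i,t_i+h_i)$ is disjoint from the earlier intervals. The minimum exists by compactness, and the
process stops because $h_i\ge h_*$. For every contact pair $(t',h')$ there is an $i$ with
$h_i\le h'$ and $|t'-t_i|\le2h'$. At the times under consideration we therefore have
$h_i+|t-t_i|\le3h(t)\le3$ for some $i$. These times contribute at most
\[
\sum_i\int_{|t-t_i|\le3}\frac{3\,dt}{h_i+|t-t_i|}\ls\sum_i\log\frac e{h_i}\le\sum_iH(t_i,h_i).
\]
On $J_i$ we have $L>3$ and $h_i-|t-t_i|\le h(t)\le2h_i$. Hence
$h_i^{-6}(h_i-|t-t_i|-d)_+^5\ls\Gamma$ there. The intervals $J_i$ are disjoint, so the last sum is
$\ls\int_0^TD+\mathcal G$.
\end{proof}

\subsection{Proof of Proposition \ref{Pu}}

Let $\Psi_0$ be smooth and nondecreasing, with $\Psi_0=0$ on $[0,1]$ and $\Psi_0=1$ on
$[2,\infty)$. Put $\Psi=\Psi_0(r/L(t))$, so that $\Psi\equiv1$ when $L(t)\le1/2$. We use
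\eqref{rei} with
\[
R=\vri+\Psi(\vr_s-\vri),\qquad\vU=\big(\Psi+(1-\Psi)\Phi\big)\vu_s .
\]
This pair is admissible, since $\Phi=1$ on $\partial\Omega$. It equals $(\vr_s,\vu_s)$ for
$r\ge2L(t)$. From $|\vU-\vu_s|\ls\ep r^{-2}$, $|R-\vr_s|\ls\ep^2r^{-4}$, and
$\int\vr r^{-4}\ls1+\cE$, we obtain
\begin{equation}\label{cmp}
\Big|\int_\Omega E(\vr,\vu|R,\vU)-\cE\Big|\ls\ep(1+\cE).
\end{equation}
Moreover,
\begin{equation}\label{gU}
\|\nabla\vU\|_2^2\ls\frac{\ep^2}h,\qquad
D\ls\|\nabla\vv\|_2^2+\frac{\ep^2}h1_{L>1/2}.
\end{equation}

\emph{Times with $L\le1/2$.} Here $(R,\vU)=(\vr_s,\vu_s)$, and the time derivatives vanish
at almost all such times. By \eqref{key} and \eqref{out},
\begin{equation}\label{R1}
\cR\le C\ep\|\nabla\vv\|_2^2-c\,\ep^3\int_\Omega p(\vr|\vr_s)r^{-7}.
\end{equation}

\emph{Times with $L>1/2$.} By \eqref{gU}, the viscous term in \eqref{rem} is
$\ls\ep^{1/2}\|\nabla\vv\|_2^2+\ep^{3/2}/h$. We split the other four terms between
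\[
\Omega_t=\Omega\ \text{ if }L\le3,\qquad\Omega_t=\{r>L\}\ \text{ if }L>3,
\]
and the complement of $\Omega_t$.

Recall that $h=1$ where $L\le3$. On $\Omega_t$ we thus have, for almost all $t$,
\begin{gather*}
|\nabla\vU|\ls\ep r^{-3},\qquad|\vU\cdot\nabla\vU|+|\nabla P'(R)|\ls\ep^2r^{-5},\\
|\partial_t\vU|+|\partial_tR+\Div(R\vU)|+(-\Div\vU)_+\ls\ep r^{-3}1_{r<2L}.
\end{gather*}
Also $r\ge L/3$ on $\Omega_t$. By Young's inequality and $\vr\ls1+p$, the contribution of $\Omega_t$ is at most
\[
C\ep\int_{\Omega_t}\Big(\vr|\vv|^2r^{-2}+(1+p)L^{-3}1_{r<2L}+\vr r^{-8}\Big)
\ls\ep\big(\|\nabla\vv\|_2^2+1+\Pi\big).
\]
Here we applied \eqref{out} to $\vv$. For the integral of $\vr r^{-8}$ over $r\ge4L$, we applied it to
$(1-1/r)r^{-3}$.

The complement of $\Omega_t$ is nonempty only if $L>3$. There $R=\vri$ and $\vU=\Phi\vu_s$, and $\vU$ vanishes
for $r\ge2$. By \eqref{s1} and \eqref{s2},
\begin{gather*}
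\vv\cdot\nabla\vU\cdot\vv=(-\Gamma\tilde u+\Phi\tilde u')v_r^2+\frac{\Phi\tilde u}r(|\vv|^2-v_r^2)
\ge c\,\ep\Gamma v_r^2-C\ep\Phi|\vv|^2,\\
\Div\vU=-\Gamma\tilde u+\Phi\Div\vu_s\approx\ep\Gamma .
\end{gather*}
The field $\partial_t\vU+\vU\cdot\nabla\vU$ is radial and of size at most $C\ep\Gamma$.
Furthermore, $p(\vr|\vri)\ge\frac12p-C$ and $(\vri-\vr)\Div\vU\le C\ep\Gamma$. The sum of the
four integrands is therefore at most
\[
-c\,\ep\Gamma(\vr v_r^2+p)+C\ep\Gamma(1+\vr|v_r|)+C\ep\Phi\vr|\vv|^2
\le-c'\ep\Gamma\Sigma+C'\ep\Gamma+C\ep\Phi\vr|\vv|^2 .
\]
With \eqref{lay}, we conclude that for $L>1/2$
\begin{equation}\label{R2}
\cR\le C\ep^{1/2}\|\nabla\vv\|_2^2+C\ep(1+\Pi)+C\frac{\ep^{3/2}}h
-c\,\ep\,1_{L>3}\int_\Omega\Gamma\Sigma .
\end{equation}

\emph{Conclusion.} Consider the finite quantity
\[
Z=\cE_T+\int_0^TD+\ep\,\mathcal G+\ep^3\int_{\{L\le1/2\}}\int_\Omega p(\vr|\vr_s)r^{-7}.
\]
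Insert \eqref{R1} and \eqref{R2} into \eqref{rei}, and absorb $\|\nabla\vv\|_2^2$ for small $\ep$.
Take the essential supremum over $\tau<T$. By \eqref{cmp}, \eqref{gU}, and Lemma \ref{Lout},
\[
Z\ls\cE(0)+\ep(1+\cE_T)+\ep|G^c|+\ep^{3/2}\int_{\{L>1/2\}}\frac{dt}h .
\]
Estimates \eqref{Gc} and \eqref{cost} turn this into $Z\ls\cE(0)+\ep^{1/2}(1+Z)$. For
small $\ep$ we obtain
\[
Z\ls1+\cE(0),\qquad\text{uniformly in }T.
\]
This is \eqref{t1} when $\cE(0)\ge1$. When $\cE(0)<1$, Proposition \ref{Pc} applies. Finally,
$|G^c|$ and $\cE_T$ are bounded uniformly in $T$, and $p(\vr|\vr_s)=(\gamma-1)P(\vr|\vr_s)$. So the
times with $L>1/2$ make a bounded contribution to \eqref{pw}. \qed

\section{Convergence}\label{c}

By Propositions \ref{Pc} and \ref{Pu}, Theorems \ref{T1} and \ref{T2} reduce to the following
statement: for either pressure law, \eqref{t1} and \eqref{pw} imply the asserted convergence. From now on,
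constants may depend on the solution.

The energy bound shows that $\vr-\vri$ is bounded in $L^2+(L^1\cap L^{q_0})$ for some
$q_0\in(3/2,2]$. It also shows that $\{\vr<\vri/2\}$ has bounded measure. By Sobolev's inequality,
\begin{equation}\label{w}
\|\vw\|_{H^1}^2\ls1+D,\qquad\int_\Omega\vr|\vw|^2\ls\|\vw\|_{H^1}^2 .
\end{equation}
Let $\chi$ be a smooth cutoff with $\chi=0$ for $r\le2$ and $\chi=1$ for $r\ge3$. With $\vK$ and $\eta$
from \eqref{K}, put $\vK_s=s^{-2}\vK(\cdot/s)$ and $\eta_s=s^{-3}\eta(\cdot/s)$.

\subsection{Pressure estimate}

Let $b$ be smooth and nondecreasing, with $b(z)=z-\vri$ for $z\le2\vri$ and $b$ constant for large $z$.
Then $b(\vr)$ is bounded in $L^2\cap L^\infty$, and
\[
(p(\vr)-p(\vri))\,b(\vr)\ge c\,p(\vr|\vri).
\]
For $j\ge\ell\ge3s\ge3$, set
\[
\omega=\chi(x/\ell)(1+r/j)^{-7},\qquad g=\omega b(\vr),\qquad\vV=\vK_s*g,\qquad
n_\ell=\|\vu\|_{H^1(\{r>\ell\})}.
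\]
The field $\vV$ is supported in $\{r>\ell\}$, and $\Div\vV=g-\eta_s*g$. By \eqref{ren} and the
Calder\'on--Zygmund theorem, for $2\le q<\infty$,
\[
\|\vV\|_{L^2\cap L^\infty}+\|\nabla\vV\|_q\le C(s,q),\qquad
\|\partial_t\vV\|_{L^2\cap L^6}\le C(s)n_\ell .
\]
Test \eqref{me} with $\psi\vV$, where $\psi$ is a cutoff in time between $[t,t+1]$ and $(t-1,t+2)$. The
pressure term converges at infinity by \eqref{pw}. Since $q_0>3/2$, H\"older's inequality gives
\[
\iint\psi\,(p(\vr)-p(\vri))(g-\eta_s*g)\le C(s)\int_{t-1}^{t+2}(n_\ell+n_\ell^2).
\]
We have $|\eta_s*g|\ls s^{-3/2}(\omega+1_{\ell<r<3\ell})$. Writing
$p(\vr)-p(\vri)=p'(\vri)(\vr-\vri)+p(\vr|\vri)$, we deduce
\[
\Big|\int(p(\vr)-p(\vri))\,\eta_s*g\Big|\ls\|\eta_s*(\chi(\vr-\vri))\|_2
+s^{-3/2}\int p(\vr|\vri)(\omega+1_{\ell<r<3\ell}).
\]
For large $s$, absorb the term containing $\omega$, and let $j\to\infty$. By \eqref{s1},
\[
\int_{r>\ell}|p(\vr|\vri)-p(\vr|\vr_s)|\ls\ell^{-1},\qquad
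\|\eta_s*(\chi(\vr_s-\vri))\|_2\ls s^{-3/2}.
\]
We arrive, for $t\ge1$, at
\begin{equation}\label{pr}
\begin{split}
\int_t^{t+1}\!\!\int_\Omega p(\vr|\vr_s)\le{}&C\Big(\sup_{t'\ge t-1}\|\eta_s*(\chi\sigma)(t')\|_2+s^{-3/2}+\ell^{-1}\Big)\\
&+C\int_{t-1}^{t+2}\!\!\int_{\Omega\cap\{r<3\ell\}}p(\vr|\vr_s)+C(s)\int_{t-1}^{t+2}(n_\ell+n_\ell^2),
\end{split}
\end{equation}
with $C$ independent of $s$ and $\ell$. In particular, the left side is bounded uniformly in $t\ge1$.

\subsection{Low frequencies}

Put $\vm=\vr\vu-\vr_s\vu_s=\vr\vw+\sigma\vu_s$ and $Y=(\chi\sigma,\chi\vm)$. Then $Y$ is bounded in
$(L^2+L^1)(\mathbb R^3)$. Set
\begin{gather*}
{\bf z}=\chi(\vm/\vri-\vw)=\chi\big((\vr-\vri)\vw+\sigma\vu_s\big)/\vri,\\
\mathbb N=\vr\vu\otimes\vu-\vr_s\vu_s\otimes\vu_s+\big(p(\vr)-p(\vr_s)-p'(\vri)\sigma\big)\mathbb I .
\end{gather*}
Since $\vu_s\in L^2\cap L^\infty$, the energy bound and \eqref{w} give
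\[
\|{\bf z}\|_1\ls1+D^{1/2},\qquad\|\mathbb N\|_1\ls1+\|p(\vr|\vr_s)\|_1 .
\]
Subtracting the stationary equations, we obtain on $\mathbb R^3$
\begin{align*}
\partial_t(\chi\sigma)+\Div(\chi\vm)&=F_1,\\
\partial_t(\chi\vm)+p'(\vri)\nabla(\chi\sigma)-\vri^{-1}\Div\bS(\nabla(\chi\vm))
&=F_2-\Div\big(\chi\mathbb N+\bS(\nabla{\bf z})\big).
\end{align*}
The terms $F_1,F_2$ contain derivatives of $\chi$. They are supported in $\{2\le r\le3\}$ and bounded by
$C(|\sigma|+|\vm|+|\mathbb N|+|\vw|+|\nabla\vw|)$. Their $L^1$ norms are thus $\ls f^{1/2}+f$, where
\[
f=D+\int_{\Omega\cap\{r<3\}}p(\vr|\vr_s)\in L^1(0,\infty).
\]

For $|\xi|\le1$, the Fourier multiplier of the linear evolution on the left has norm at most
$Ce^{-c|\xi|^2t}$; see \cite{HZ}. Duhamel's formula gives, for $t\ge1$,
\begin{align*}
|\widehat Y(t,\xi)|&\ls|\widehat Y(1,\xi)|+\int_1^te^{-c|\xi|^2(t-t')}
\Big(|\xi|\big(1+\|p(\vr|\vr_s)\|_1\big)+f^{1/2}+f\Big)dt'\\
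&\ls|\widehat Y(1,\xi)|+|\xi|^{-1}.
\end{align*}
The last step uses the uniform bound from \eqref{pr}. The resulting majorant is square integrable on the
unit ball, so
\[
\sup_{t\ge1}\int_{|\xi|<s^{-1/2}}|\widehat Y|^2\to0\qquad\text{as }s\to\infty .
\]
On $\{|\xi|\ge s^{-1/2}\}$, the multiplier $\widehat\eta(s\xi)$ tends to zero both in $L^\infty$ and in $L^2$, while
$\widehat Y$ is bounded in $L^2+L^\infty$. Therefore
\begin{equation}\label{low}
\lim_{s\to\infty}\ \sup_{t\ge1}\|\eta_s*Y(t)\|_2=0 .
\end{equation}

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}

Since $\int\eta_s=1$ and $\chi\vw=\chi\vm/\vri-{\bf z}$, we have
\[
\|\chi\vw\|_2\ls\|\chi\vw-\eta_s*(\chi\vw)\|_2+\|\eta_s*Y\|_2+\|\eta_s*{\bf z}\|_2
\ls sD^{1/2}+\|\eta_s*Y\|_2+s^{-3/2}.
\]
Square this and integrate over $(t,t+1)$. Let first $t\to\infty$ and then $s\to\infty$. By \eqref{t1},
\eqref{low}, and Hardy's inequality near the boundary,
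\begin{equation}\label{H1}
\int_t^{t+1}\|\vw\|_{H^1}^2\to0 .
\end{equation}
By \eqref{w}, the kinetic part of $\int_t^{t+1}\cE$ tends to zero.

Next, $n_\ell\le\|\vw\|_{H^1}+C\ell^{-1/2}$. In \eqref{pr}, let $t\to\infty$, then
$\ell\to\infty$, and finally $s\to\infty$. Using \eqref{pw}, \eqref{low}, and \eqref{H1}, we get
$\int_t^{t+1}\int_\Omega p(\vr|\vr_s)\to0$. In view of \eqref{cvx}, this proves \eqref{t2}.

The passage to \eqref{t3} follows \cite{FGS}. Let $y(t)$ be one of the integrals
\[
\int\vm\cdot\boldsymbol\varphi,\qquad\int(b(\vr)-b(\vr_s))\varphi,\qquad\int(b(\vr)^2-b(\vr_s)^2)\varphi,
\]
with test functions in $C_c^\infty(\Omega)$. Subtract the stationary equations from \eqref{me} and \eqref{ren}.
The limits just proved give $\int_t^{t+1}(|y|+|y'|)\to0$, and hence $y(t)\to0$. As $\vm$ is bounded in
$L^2+L^{2\gamma/(\gamma+1)}$, the momentum converges weakly. The other two limits give
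$b(\vr)\to b(\vr_s)$ in $L^2_{\rm loc}$, so $\vr\to\vr_s$ locally in measure. The bound on $\vr$ in
$L^\gamma_{\rm loc}$ completes the proof of \eqref{t3}.

Finally, suppose that the energy inequality holds from almost every time $t'$. Since $\cE$ is bounded,
\eqref{rei} and \eqref{key} give $\cE(t)\le\cE(t')+C\int_{t'}^tD$ for almost all $t'<t$. Averaging over
$t'\in(t-1,t)$ and using \eqref{t2}, we conclude that $\cE(t)\to0$ outside a set of measure zero. \qed

\end{document}
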